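\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\hW}{\widehat W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\dbw}{d_{\mathrm{BW}}}
\newcommand{\dw}{d_{\mathrm{W}}}
\newcommand{\BR}{[BR\"o]}

\begin{document}

\title{A short proof of the central limit theorem\\ for the gossip process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Aldous gossip process, the state at an early time can be used to predict the
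proportion of the population that is informed much later. Barbour and R\"ollin proved
that the error of this prediction is conditionally approximately normal. We give a short
proof of their theorem, including its polynomial error bound. The proportion informed
satisfies a perturbed nonlinear renewal equation, which can be analysed with second
moments and Gronwall's inequality, without coupling the process to any other. The same
calculation shows that the range of prediction times printed in the original statement
needs a small correction in dimensions ten and higher.
\end{abstract}

\paragraph{MSC subject classification.} 60K35; 60F05, 60J85, 92D30.

\section{Introduction}

In the gossip process of Aldous~(2013), news travels through a population both from
neighbour to neighbour and by rare jumps to random places. Chatterjee \& Durrett~(2011)
studied a continuum version on the two-dimensional torus, in which every jump starts a
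steadily growing disc, and jumps occur at a rate proportional to the area covered. They
proved that the covered fraction follows a deterministic curve, up to a random shift in
time. Barbour \& Reinert~(2013) extended this to homogeneous manifolds, and expressed the
curve through the limit random variable of a Crump--Mode--Jagers (CMJ) branching process.
Barbour \& R\"ollin~(2018), cited below as \BR, then estimated the shift from the state at
an early time~$v$, and proved a conditional central limit theorem for the error in the
resulting prediction.

Their proof, the only one that we know of, has two parts. The first is a strong
approximation of a branching process martingale by Brownian motion. The second transfers
this to the gossip process, using backward processes started from one and two random
points, Poisson approximation, hard core thinnings, and couplings between several CMJ
processes. Central limit theorems for general CMJ processes have since been proved by
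Iksanov, Kolesko \& Meiners~(2021, 2024), but these bear only on the first part.

Here we work with the gossip process alone, forwards in time. Let $X_t$ be the fraction of
space covered at time~$t$, and let $Y_t$ be the sum of the relative volumes of the balls,
computed as if space were flat and with overlaps ignored. Each new centre is uniformly
distributed, whatever has gone before, and adding the balls one at a time shows that
\begin{equation}\label{idea1}
   X_t \approx 1-e^{-Y_t}.
\end{equation}
In suitable units, balls appear at rate $NX_t$, where $N$ is large, and a ball of age~$s$
contributes $s^d/(d!\,N)$ to~$Y$, where $d$ is the dimension. Hence
\begin{equation}\label{idea2}
   Y_t = \int_0^t \frac{(t-s)^d}{d!}\,(1-e^{-Y_s})\,ds + \text{noise}.
\end{equation}
On solving the linear part of~\eqref{idea2}, we find that the noise matters essentially
only through one discounted integral~$\Xi$. Gronwall's inequality then places $X$ close to
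the deterministic curve shifted by~$\log\Xi$. This is done in Section~\ref{sec-renewal}.
The part of~$\Xi$ that is unknown at time~$v$ is, up to a small error, a martingale with
small jumps, and its approximate normality gives the theorem in Section~\ref{sec-clt}.

Several ingredients come from earlier work. The noiseless form of~\eqref{idea2} is
equivalent to Aldous's integral equation, which Chatterjee \& Durrett also justified by a
forward argument, proceeding generation by generation. The statistic~$W^*$ below and the
expansion in roots of unity appear in their paper and in Barbour \& Reinert~(2013), where
the branching process is treated as a linear system perturbed by noise. The use of a
stochastic integral for the unknown part of the shift, and the final linearization, are as
in \BR. The mean area covered by a random ball is computed as in Robbins~(1944), and the
normal approximation uses the method of Lindeberg~(1922). The saving comes from an
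$L^2$ bound in~\eqref{idea1}, which allows the perturbation argument to be applied
directly to the nonlinear process. No result of \BR\ is used.

\subsection{Detailed formulation}

Let $\cC$ be a smooth closed homogeneous Riemannian manifold, of dimension $d\ge1$ and
volume $|\cC|=L$. Write $\cK(P,s)$ for the closed ball with centre~$P$ and radius~$s$ in a
geodesic metric on~$\cC$. Its volume~$\nu_s$ does not depend on~$P$, and we assume that
there are constants $\nu,c_g,\gamma_g>0$ such that
\begin{equation}\label{volume}
  \Bigl|\frac{\nu_s}{s^d\nu}-1\Bigr| \le c_g\Bigl(\frac{s^d\nu}{L}\Bigr)^{\gamma_g/d},
  \qquad s>0.
\end{equation}
Balls are born at times $0=\tau_0<\tau_1<\cdots$, with centres $P_0,P_1,\dots$, and the
informed set and its volume are
\[
   \cL_t := \bigcup_{j\colon\tau_j\le t}\cK(P_j,t-\tau_j),\qquad L_t:=|\cL_t|.
\]
For $t>0$, the point process $\Pi:=\sum_{j\ge0}\delta_{\tau_j}$ has intensity $\rho L_t$
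with respect to the history $(\cF_t)$ of the births and their centres. For $j\ge1$, the
centre~$P_j$ is uniformly distributed on~$\cC$, conditionally on
$\cG_j:=\sigma(\tau_0,\dots,\tau_j,P_0,\dots,P_{j-1})$. We set
\[
  \lambda:=(\rho\, d!\,\nu)^{1/(d+1)},\qquad \Lambda:=\frac{L\lambda^d}{\nu},\qquad
  t_\Lambda(u):=\frac{\log\Lambda+u}{\lambda},\qquad \hat c_d:=\frac{d!}{d+1},
\]
and are interested in large values of~$\Lambda$.

For $s\ge0$, put $b(s):=s^d/d!$ and $\psi(s):=\sum_{l=0}^d s^l/l!$. Consider the CMJ
process whose individuals give birth at Poisson rate $b(s)$ at age~$s$, and let $W\ge0$ be
the limit of its martingale $e^{-t}\sum\psi(\text{age at time }t)$. The deterministic
curve is
\[
   \ell(u):=1-\phi(e^u),\qquad\text{where}\quad \phi(x):=\E e^{-xW}.
\]
All that we need about~$W$ is its mean and the usual first generation equation,
\begin{equation}\label{phi-eq}
   \E W=1,\qquad -\log\phi(x)=\int_0^\infty b(s)\{1-\phi(xe^{-s})\}\,ds,\quad x\ge0;
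\end{equation}
see Barbour \& Reinert~(2013, Section~2).

The prediction made at time~$v$ uses the second of the statistics
\[
   W^*(v):=e^{-\lambda v}\sum_{j\colon\tau_j\le v}\psi(\lambda(v-\tau_j)),\qquad
   \hW(v):=e^{-\lambda v}\sum_{j\in\widehat J_v}\psi(\lambda(v-\tau_j)),
\]
where $\widehat J_v$ indexes the non-intersecting balls of~$\cL_v$. As in \BR, $\hW(v)$ is
understood to be read off from the set~$\cL_v$. This calls for a convention about balls
whose union is again a ball; one can, for instance, count every component of~$\cL_v$ that
is a ball of radius at most~$v$. The choice does not matter. We use only that $\hW(v)$ is a
non-negative function of~$\cL_v$, and that
\begin{equation}\label{hatW}
   |W^*(v)-\hW(v)|\le e^{-\lambda v}\psi(\lambda v)\,I_v,
\end{equation}
where $I_v$ is the number of balls that meet some other ball at time~$v$.

The Wasserstein distance $\dw(\mu,\mu')$ is the supremum of $|\int f\,d\mu-\int f\,d\mu'|$
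over all $1$-Lipschitz functions $f\colon\R\to\R$. In the bounded Wasserstein
distance~$\dbw$, it is also required that $|f|\le1$. Finally, define
\[
   \kappa:=1-\cos\frac{2\pi}{d+1},\qquad
   \sigma^2(u,w):=\frac{\{\ell'(u+\log[\hat c_d w])\}^2}{(d+1)w};
\]
functions of~$w$ are extended to $w=0$ by continuity.

\begin{theorem}\label{main}
Let $0<\alpha<2\min\{\gamma_g/d,\ \kappa,\ 1/3\}$ and $v=\alpha\lambda^{-1}\log\Lambda$.
There is a $\gamma>0$ with the following property. For each $u_0\in\R$ and all sufficiently
large~$\Lambda$, there is an event $E^*(v)\in\sigma(\cL_v)$, with
$\Prob[E^*(v)^c]\le\Lambda^{-\gamma}$, on which
\begin{multline}\label{main-bound}
  \dbw\Bigl(\Law\bigl(e^{\lambda v/2}\{L_{t_\Lambda(u)}/L-\ell(u+\log[\hat c_d\hW(v)])\}
      \bigm|\cF_v\bigr),\\
      \cN\bigl(0,\sigma^2(u,\hW(v))\bigr)\Bigr)\le\Lambda^{-\gamma}
\end{multline}
for all $u\le u_0$ such that $t_\Lambda(u)\ge v$.
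\end{theorem}

\noindent
How large $\Lambda$ must be depends only on $d,c_g,\gamma_g,\alpha$ and~$u_0$. The range
of~$u$ eventually contains any fixed interval $[u_1,u_0]$.

Theorem~1.1 of \BR\ is stated for $\alpha<2\min\{\gamma_g/d,\zeta(d)/(1+\zeta(d))\}$.
In their proof, $\zeta(d)$ is $\min\{\kappa,1/2\}$; see the sentence preceding their
Lemma~2.2. With this value, $\zeta(d)/(1+\zeta(d))\le\min\{\kappa,1/3\}$, strictly so if
$d\ge6$, and hence Theorem~\ref{main} contains their theorem.

Their displayed definition~(1.11), however, has $d$ in place of $d+1$: it gives
$\zeta(d)=1/2$ for $d\le6$ and $\zeta(d)=1-\cos(2\pi/d)$ for $d\ge7$. Taking this
literally, the comparison is as follows.
\[
\begin{array}{c|ccccc}
 d & \le6 & 7 & 8 & 9 & 10\\ \hline
 \zeta(d)/(1+\zeta(d)) & 1/3 & 0.2735 & 0.2265 & 0.1896 & 0.1604\\
 \min\{\kappa,1/3\}    & 1/3 & 0.2929 & 0.2340 & 0.1910 & 0.1587
\end{array}
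\]
Thus Theorem~\ref{main} covers the literal statement as well when $d\le9$. In higher
dimensions, the literal statement can admit some values $\alpha\ge2\kappa$, and these are
the only ones that we omit. Proposition~\ref{sharp} shows that the conclusion is false for
every one of them.

\section{The renewal equation}\label{sec-renewal}

In this section, we approximate the whole path of $L_t/L$ by a random translate
of~$\ell$. Lemma~\ref{moments} gives a second moment bound, Lemma~\ref{coverage} makes
\eqref{idea1} precise, and Lemma~\ref{noise} bounds the noise in~\eqref{idea2}. The
comparison with~$\ell$, in Lemma~\ref{gronwall}, is then deterministic.

Changing the unit of time affects neither $\Lambda$ nor~\eqref{volume}, so we take
$\lambda=1$ from now on. Fix $u_0$, and fix $\theta$ such that
\begin{equation}\label{theta}
   0<\theta<\min\{\gamma_g/d,1/3\},\qquad \theta\le\kappa.
\end{equation}
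All statements are for sufficiently large~$\Lambda$. The letter~$C$ denotes constants
depending only on $d$ and $\max\{u_0,0\}$, and $\|\cdot\|$ is the norm in $L^2(\Prob)$. Put
\begin{gather*}
   T:=\log\Lambda+u_0,\qquad N:=\rho L=\Lambda/d!,\\
   p:=2(2T)^d/\Lambda,\qquad \eta:=c_g\,p^{\gamma_g/d},\qquad \delta:=T(\eta+p^{1/3}).
\end{gather*}
Then $e^T/N\le C$ and $\Lambda^{-1/3}\le\delta=o(\Lambda^{-\theta})$. By~\eqref{volume},
\begin{equation}\label{flat}
   |N\nu_s/L-b(s)|\le\eta\, b(s)\quad\text{and}\quad \nu_s/L\le p,\qquad 0\le s\le2T.
\end{equation}

\subsection{The effect of overlaps}

For $0\le t\le T$, define
\[
  X_t:=\frac{L_t}{L},\qquad Y_t:=\frac1N\sum_{j\colon\tau_j\le t}b(t-\tau_j),\qquad
  M_t:=\Pi[0,t]-\int_0^tNX_s\,ds,
\]
and let all three vanish for $t<0$. Thus $M$ is a martingale on $[0,T]$, and $dM$ has a
unit atom at~$0$. The intensity $NX_t$ is at most~$N$, so these variables have moments of
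all orders. From~\eqref{flat}, and because each of $1$, $b$ and $b'$ is at most~$\psi$,
\begin{equation}\label{crude}
   X_t\le(1+\eta)Y_t,\qquad \max\{\Pi[0,t],\,NY_t,\,NY_t'\}\le e^tW^*(t),
\end{equation}
where $Y'$ is the right derivative of the continuous function~$Y$. Since
$(e^{-s}\psi(s))'=-e^{-s}b(s)$, we also have
\begin{equation}\label{Wstar}
   W^*(t)=\int_{[0,t]}e^{-s}\{\Pi(ds)-NY_s\,ds\}.
\end{equation}

\begin{lemma}\label{moments}
For $0\le t\le T$, we have $\|W^*(t)\|\le C$, $\E\{NX_t\}\le Ce^t$ and
$\|M_t\|\le Ce^{t/2}$.
\end{lemma}

\begin{proof}
Let $m(t):=1+\E\{W^*(t)^2\}$. By \eqref{Wstar} and~\eqref{crude}, for almost every~$t$,
\begin{align*}
  m'(t)&=\E\{2W^*(t)e^{-t}N(X_t-Y_t)+e^{-2t}NX_t\}\\
       &\le\E\{2\eta W^*(t)^2+2e^{-t}W^*(t)\}\le(2\eta+e^{-t})\,m(t).
\end{align*}
As $m(0)=2$ and $\eta T\le1$, this gives $m(t)\le2e^3$. The second bound now follows
from~\eqref{crude}, and the third from $\E M_t^2=1+\int_0^t\E\{NX_s\}\,ds$.
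\end{proof}

Write $g(y):=1-e^{-y}$, and let $\eps_t:=X_t-g(Y_t)$ be the error in~\eqref{idea1}.

\begin{lemma}\label{coverage}
For each $0\le t\le T$, there is a random variable $D(t)$ such that
\[
   |\eps_t|\le|D(t)|+(p+\eta)Y_t\qquad\text{and}\qquad\|D(t)\|\le2\sqrt p\,\|Y_t\|.
\]
In particular, $Ne^{-t}\|\eps_t\|\le C\delta/T$.
\end{lemma}

\begin{proof}
Keep $t$ fixed, and add the balls in order of birth, each with the radius that it has at
time~$t$. That is, let $B_j:=\cK(P_j,t-\tau_j)$ if $\tau_j\le t$, let $B_j:=\emptyset$
otherwise, and put
\[
   p_j:=\frac{|B_j|}L,\qquad V_j:=1-\frac{|B_0\cup\dots\cup B_j|}{L},\qquad
   D_j:=V_j-\prod_{i=0}^j(1-p_i).
\]
Then $D_0=0$, and $p_j$, $V_{j-1}$ and $D_{j-1}$ are $\cG_j$-measurable. By~\eqref{flat},
$p_j\le p$ and $|\sum_jp_j-Y_t|\le\eta Y_t$.

For $j\ge1$, the overlap $O_j:=|B_j\cap(B_0\cup\dots\cup B_{j-1})|/L$ lies in $[0,p_j]$.
Since $x\in\cK(P,s)$ if and only if $P\in\cK(x,s)$, each point of~$\cC$ belongs to~$B_j$
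with conditional probability~$p_j$, given~$\cG_j$. Hence
$\E(O_j\mid\cG_j)=p_j(1-V_{j-1})$, and $\xi_j:=O_j-\E(O_j\mid\cG_j)$ satisfies
\[
   \E(\xi_j^2\mid\cG_j)\le p_j\,\E(O_j\mid\cG_j)\le p\,p_j\sum_ip_i.
\]
Now $V_j=V_{j-1}-p_j+O_j=(1-p_j)V_{j-1}+\xi_j$, and so
\[
   D_j=(1-p_j)D_{j-1}+\xi_j .
\]
The two terms on the right are orthogonal, whence $\E D_j^2\le\E D_{j-1}^2+\E\xi_j^2$.
Summing gives $\E D_j^2\le p\,\E(\sum_ip_i)^2\le4p\,\E Y_t^2$ for all~$j$. The sequence
$D_j$ is eventually equal to $D(t):=1-X_t-\prod_i(1-p_i)$, which therefore satisfies the
same bound. Finally,
\[
  \Bigl|\prod_i(1-p_i)-e^{-Y_t}\Bigr|\le\frac12\sum_ip_i^2+\Bigl|\sum_ip_i-Y_t\Bigr|
  \le(p+\eta)Y_t.
\]
The last assertion holds because $Ne^{-t}\|Y_t\|\le C$, by \eqref{crude} and
Lemma~\ref{moments}.
\end{proof}

\subsection{The random time shift}

The noise in~\eqref{idea2} is generated by the signed measure
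\[
   Q(ds):=\Pi(ds)-Ng(Y_s)\,ds=dM_s+N\eps_s\,ds\qquad\text{on }[0,T].
\]
We define
\[
   \Xi_t:=\int_{[0,t]}e^{-s}\,Q(ds),\qquad \Xi:=\Xi_T,\qquad S:=\sup_{0\le t\le T}\Xi_t.
\]
Let $q(y):=y-g(y)$, so that $0\le q(y)\le y^2/2$ and $0\le q'(y)\le\min\{1,y\}$ for
$y\ge0$. By~\eqref{Wstar},
\begin{equation}\label{XiW}
   \Xi_t=W^*(t)+A_t,\qquad\text{where}\quad A_t:=\int_0^te^{-s}Nq(Y_s)\,ds\ge0.
\end{equation}
Thus $0<W^*(t)\le\Xi_t\le S$. With $x_t:=Se^t/N$, it follows from~\eqref{crude} that
\begin{equation}\label{byS}
   \max\{Y_t,Y_t'\}\le x_t\qquad\text{and}\qquad A_t+Ne^{-t}q(Y_t)\le S^2e^t/N.
\end{equation}
The two parts of~$Q$ are controlled by the random variables
\[
   Z:=e^{-(1-\theta)T}|M_T|+\int_0^Te^{-(1-\theta)s}|M_s|\,ds,\qquad
   R:=\int_0^Te^{-s}N|\eps_s|\,ds.
\]

\begin{lemma}\label{noise}
We have $\|Z\|+\|S\|\le C$ and $\|R\|+\|\sup_{0\le t\le T}|\eps_t|\,\|\le C\delta$.
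\end{lemma}

\begin{proof}
The bounds on $Z$ and $R$ follow from Lemmas \ref{moments} and~\ref{coverage} by
Minkowski's inequality, since $\theta<1/3$. The martingale $\int_{[0,t]}e^{-s}\,dM_s$ has
second moment $1+\int_0^te^{-2s}\E\{NX_s\}\,ds\le C$, and differs from $\Xi_t$ by at
most~$R$. Doob's inequality thus gives $\|S\|\le C$.

For the supremum, let $n:=\lceil p^{-1/3}\rceil$ and $t_i:=iT/n$, $0\le i\le n$. On
$[0,T]$, the function~$X$ is non-decreasing, and, by~\eqref{byS}, both $Y$ and the
Lipschitz constant of $g(Y)$ are at most~$CS$. Hence, by Lemma~\ref{coverage},
\[
   \sup_{0\le t\le T}|\eps_t|\le\max_i|\eps_{t_i}|+CST/n
   \le\max_i|D(t_i)|+CS\delta,
\]
and $\E\max_iD(t_i)^2\le\sum_i\E D(t_i)^2\le C(n+1)p\le C\delta^2$.
\end{proof}

\subsection{Comparison with the function $\ell$}

Let $b$ vanish on $(-\infty,0)$, and let $*$ denote convolution on~$\R$. The renewal
density $r:=\sum_{n\ge1}b^{*n}$ vanishes on $(-\infty,0]$, and
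\[
   r(t)=\sum_{n\ge1}\frac{t^{n(d+1)-1}}{(n(d+1)-1)!}
       =\frac1{d+1}\sum_{\omega\colon\omega^{d+1}=1}\omega e^{\omega t},\qquad t\ge0.
\]
The first expression shows that $0\le r(t)\le e^t$. In the second, each root $\omega\ne1$
has real part at most $1-\kappa\le1-\theta$. Considering $t>0$ and $t<0$ separately, we see
that the continuous function $k(t):=r(t)-e^t/(d+1)$, $t\in\R$, satisfies
\begin{equation}\label{kernel}
   \max\{|k(t)|,|k'(t)|\}\le\min\{e^t,e^{(1-\theta)t}\},\qquad t\ne0.
\end{equation}

By the definitions of $Y$ and~$Q$, on $(-\infty,T]$ we have
\[
   NY=b*\Pi=b*\{Q-Nq(Y)\}+b*(NY).
\]
Iterating this equation gives $NY=r*Q-N\,r*q(Y)$. Substitute $r(t)=e^t/(d+1)+k(t)$ in the
first term, to obtain, for $-\infty<t\le T$,
\begin{equation}\label{Y-eq}
   Ne^{-t}Y_t=\frac{\Xi}{d+1}+F_t-Ne^{-t}(r*q(Y))(t),
\end{equation}
where $F_t:=e^{-t}\int_{[0,T]}k(t-s)\,Q(ds)$. Integration by parts and~\eqref{kernel} yield
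\begin{equation}\label{parts}
  \Bigl|\int_{[0,T]}k(t-s)\,dM_s\Bigr|
   =\Bigl|k(t-T)M_T+\int_0^Tk'(t-s)M_s\,ds\Bigr|\le Ze^{(1-\theta)t}.
\end{equation}
The remaining part $N\eps_s\,ds$ of~$Q$ contributes at most $R$ to~$|F_t|$, again
by~\eqref{kernel}. Therefore
\begin{equation}\label{F-bound}
   |F_t|\le\Phi_t:=Ze^{-\theta t}+R.
\end{equation}

Now put
\[
   y_t:=-\log\phi\Bigl(\frac{\Xi e^t}{(d+1)N}\Bigr),\qquad t\in\R.
\]
By Lemma~\ref{phi-lemma} in the Appendix, $0\le y_t\le x_t$, and $y$ solves~\eqref{Y-eq}
with $F$ removed:
\begin{equation}\label{y-eq}
   Ne^{-t}y_t=\frac{\Xi}{d+1}-Ne^{-t}(r*q(y))(t).
\end{equation}

\begin{lemma}\label{gronwall}
For all $t\le T$, we have $|Ne^{-t}(Y_t-y_t)-F_t|\le6x_t(1+x_t)\Phi_t$.
\end{lemma}

\begin{proof}
Let $z_t:=Ne^{-t}|Y_t-y_t|$ and $a_t:=\min\{1,x_t\}$. Both $Y_t$ and $y_t$ lie in
$[0,x_t]$, so $z_t\le S$ and $|q(Y_t)-q(y_t)|\le a_t|Y_t-y_t|$. Subtracting \eqref{y-eq}
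from~\eqref{Y-eq}, and using $r(t-s)\le e^{t-s}$, gives
\[
   |Ne^{-t}(Y_t-y_t)-F_t|\le\Theta(t):=\int_{-\infty}^ta_sz_s\,ds<\infty.
\]
Hence $\Theta'=az\le a(\Phi+\Theta)$ and $\Theta(-\infty)=0$. By Gronwall's inequality,
\[
   \Theta(t)\le\exp\Bigl\{\int_{-\infty}^ta_s\,ds\Bigr\}\int_{-\infty}^tx_s\Phi_s\,ds.
\]
Since $x_s=x_te^{s-t}$, the first integral is at most $1+\log(1+x_t)$, and the second is at
most $2x_t\Phi_t$. As $2e<6$, the lemma follows.
\end{proof}

To express the result in terms of~$\ell$, write
\[
   G_u(w):=\ell(u+\log[\hat c_dw])=1-\phi(\hat c_de^uw),\qquad w\ge0,
\]
and note that $g(y_t)=G_u(\Xi)$ when $t=t_\Lambda(u)$.

\begin{theorem}\label{path}
With the supremum taken over all $u$ such that $0\le t_\Lambda(u)\le T$,
\[
   \E\Bigl\{\sup_u|X_{t_\Lambda(u)}-G_u(\Xi)|^{1/2}\Bigr\}\le C\Lambda^{-\theta/2}.
\]
\end{theorem}

\begin{proof}
For $0\le t\le T$, Lemma~\ref{gronwall} and~\eqref{F-bound} give
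\[
   |X_t-g(y_t)|\le|\eps_t|+|Y_t-y_t|\le|\eps_t|+C(1+S)^2(Z\Lambda^{-\theta}+R).
\]
Take suprema and square roots, and apply the Cauchy--Schwarz inequality and
Lemma~\ref{noise}.
\end{proof}

\section{The central limit theorem}\label{sec-clt}

Throughout this section, $v=\alpha\log\Lambda$ with $0<\alpha<2/3$, and $\hW:=\hW(v)$.
After Theorem~\ref{path}, it remains to find the conditional distribution of~$\Xi$
given~$\cF_v$. Lemma~\ref{split} shows that $e^{v/2}(\Xi-\hW)$ is close to the final value
of a martingale, and Lemma~\ref{normal} that this value is nearly normal.
Theorem~\ref{main} follows by linearizing~$G_u$. The last subsection, which is not needed
for the proof, shows that the condition $\alpha<2\kappa$ cannot be dropped.

\subsection{Replacing $\Xi$ by $\hW(v)$}

Define
\begin{equation}\label{U-def}
   U_t:=e^{v/2}\int_{(v,t]}e^{-s}\,dM_s,\quad v\le t\le T;\qquad U:=U_T.
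\end{equation}

\begin{lemma}\label{split}
We have $\E\hW\le C$, $\E|\Xi-\hW-e^{-v/2}U|\le C\delta$ and
$\E|\Xi-\hW|\le C(\Lambda^{-\alpha/2}+\delta)$.
\end{lemma}

\begin{proof}
If balls $i<j$ meet at time~$v$, then $P_j\in\cK(P_i,2v)$. By~\eqref{flat}, this has
conditional probability at most~$p$, given~$\cG_j$. Hence, by \eqref{crude} and
Lemma~\ref{moments},
\[
   \E I_v\le2p\,\E\sum_{j\ge1}j\,\mathbf 1\{\tau_j\le v\}\le p\,\E\{\Pi[0,v]^2\}
   \le Cpe^{2v}.
\]
So \eqref{hatW} gives $\E|W^*(v)-\hW|\le CT^{2d}\Lambda^{\alpha-1}\le C\delta$, because
$\alpha<2/3$. In particular, $\E\hW\le C$. Next, by~\eqref{XiW},
\[
   \Xi-W^*(v)-e^{-v/2}U=A_v+\int_v^Te^{-s}N\eps_s\,ds.
\]
By~\eqref{byS}, the right hand side is at most $S^2e^v/N+R$ in modulus, and this has mean
at most~$C\delta$, by Lemma~\ref{noise}. This proves the second bound. The third follows,
since $\E U^2=\int_v^Te^{v-2s}\E\{NX_s\}\,ds\le C$.
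\end{proof}

\begin{lemma}\label{normal}
We have
$\E\,\dw\bigl(\Law(U\mid\cF_v),\cN(0,\hW/(d+1))\bigr)\le C\Lambda^{-\alpha\theta/2}$.
\end{lemma}

\begin{proof}
Put $w:=\hW/(d+1)$ and $\beta:=\Lambda^{-\alpha\theta/2}$. Since $X_t=Y_t-q(Y_t)+\eps_t$
and $Ne^{-t}(r*q(Y))(t)\le A_t$, it follows from \eqref{Y-eq}, \eqref{F-bound}
and~\eqref{byS} that
\[
   |Ne^{-t}X_t-w|\le Ne^{-t}|\eps_t|+\Phi_t+S^2e^t/N+|\Xi-\hW|.
\]
For $v\le t\le T$, the right hand side has mean at most $C(\beta^2+e^t/\Lambda)$, by
Lemmas \ref{coverage}, \ref{noise} and~\ref{split}. Thus
\[
   \E\int_v^Te^{v-t}|Ne^{-t}X_t-w|\,dt\le C(\beta^2+T\Lambda^{\alpha-1})\le C\beta^2.
\]
By Lemma~\ref{moments}, and because $\theta<1/3$, we also have
\[
   \E\int_v^Te^{3v/2-3t}NX_t\,dt\le C\Lambda^{-\alpha/2}\le C\beta^3.
\]
Finally, $\E\{we^{v-T}\}\le C\Lambda^{-1/3}\le C\beta^2$. Now take expectations in
Lemma~\ref{lindeberg} of the Appendix.
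\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By the assumption on~$\alpha$, we can choose $\theta>\alpha/2$ in~\eqref{theta}. Let $u$
range over the values with $v\le t_\Lambda(u)\le T$. Because $\E W=1$, and $\E W^2\le2$ by
Lemma~\ref{phi-lemma}, we have
\begin{equation}\label{G-bounds}
   |G_u'|\le\hat c_de^u\le C,\qquad |G_u''|\le C,\qquad
   \sigma^2(u,w)=\frac{G_u'(w)^2\,w}{d+1}.
\end{equation}
The random variable in~\eqref{main-bound} is
$\Gamma_u:=e^{v/2}\{X_{t_\Lambda(u)}-G_u(\hW)\}$. By Taylor's theorem,
$\mathcal R:=\sup_u|\Gamma_u-G_u'(\hW)U|$ satisfies
\[
  \mathcal R\le e^{v/2}\Bigl\{\sup_u|X_{t_\Lambda(u)}-G_u(\Xi)|
        +C|\Xi-\hW-e^{-v/2}U|+C(\Xi-\hW)^2\Bigr\}.
\]
Theorem~\ref{path} and Lemma~\ref{split} therefore give
\begin{equation}\label{remainder}
   \E\sqrt{\mathcal R}\le C\Lambda^{\alpha/4}(\Lambda^{-\theta/2}+\Lambda^{-\alpha/2}).
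\end{equation}

Let $\Delta$ be the supremum over~$u$ of the distance in~\eqref{main-bound}; since $X$ is
right continuous, countably many values of~$u$ suffice. If $f$ is $1$-Lipschitz and
$|f|\le1$, then $|f(x)-f(x')|\le2|x-x'|^{1/2}$, and $x\mapsto f(G_u'(\hW)x)$ has Lipschitz
constant at most~$C$. As $\hW$ is $\cF_v$-measurable, it follows that
\[
   \Delta\le2\,\E\bigl(\sqrt{\mathcal R}\bigm|\cF_v\bigr)
      +C\,\dw\bigl(\Law(U\mid\cF_v),\cN(0,\hW/(d+1))\bigr).
\]
By \eqref{remainder} and Lemma~\ref{normal}, we have $\E\Delta\le C\Lambda^{-3\gamma}$,
where
\[
   \gamma:=\tfrac16\min\{\theta-\alpha/2,\ \alpha\theta\}>0.
\]
Take $E^*(v):=\{\Delta\le\Lambda^{-\gamma}\}$. Markov's inequality gives
$\Prob[E^*(v)^c]\le C\Lambda^{-2\gamma}\le\Lambda^{-\gamma}$.

It remains to check that $E^*(v)\in\sigma(\cL_v)$. Because the metric is geodesic, the
balls born by time~$v$ cover, at time $v+s$, exactly the points within distance~$s$
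of~$\cL_v$. The informed set after time~$v$, and with it the birth intensity, is thus
determined by $\cL_v$ and the later births. So the conditional law of $(L_t,\,t\ge v)$
given~$\cF_v$ is a function of~$\cL_v$. The same is true of~$\hW$, and hence of~$\Delta$.
\end{proof}

Since $U$ does not depend on~$u$, the bound \eqref{remainder} also recovers the observation
of \BR\ that a single normal random variable accounts for the fluctuations along the whole
curve.

\subsection{The range of $\alpha$}

When $\kappa$ is small, the two roots of unity next to~$1$ produce an oscillation of order
$\Lambda^{-\kappa}$, which is not negligible against $e^{-v/2}$ if $\alpha\ge2\kappa$. Such
terms are familiar for CMJ processes; see Iksanov, Kolesko \& Meiners~(2024). In the next
statement, $\Lambda$ tends to infinity through all large real values, as can be arranged
by varying $\rho$ on a fixed manifold.

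\begin{proposition}\label{sharp}
Suppose that $\kappa<\gamma_g/d$ and $2\kappa\le\alpha<2/3$. Then, for every sufficiently
negative~$u_0$, the distance in~\eqref{main-bound} at $u=u_0$ does not tend to zero in
probability as $\Lambda\to\infty$.
\end{proposition}

\begin{proof}
Suppose that it does tend to zero, for each member of a sequence $u_0\to-\infty$. Call a
random variable $J$ \emph{negligible} if, along this sequence,
\[
   \lim_{u_0\to-\infty}\limsup_{\Lambda\to\infty}\Prob[|J|>c]=0\qquad\text{for all }c>0.
\]
We can take $\theta=\kappa$ in~\eqref{theta}, so that $\delta=o(\Lambda^{-\kappa})$, and we
recall that the constants~$C$ do not depend on $u_0\le0$. Put
$m:=Ne^{-(1-\kappa)T}=\Lambda^\kappa e^{-(1-\kappa)u_0}/d!$.

First, $m|X_T-G_{u_0}(\hW)|\le e^{-(1-\kappa)u_0}|\Gamma_{u_0}|$. This is negligible, by
the supposed normal approximation and Chebyshev's inequality, because
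$\E\sigma^2(u_0,\hW)\le Ce^{2u_0}$ by \eqref{G-bounds} and Lemma~\ref{split}. The same two
results give $m\,\E|G_{u_0}(\Xi)-G_{u_0}(\hW)|\le Ce^{\kappa u_0}$, and $m\eps_T$ is
negligible by Lemma~\ref{noise}. Together, these show that $m\{g(Y_T)-g(y_T)\}$ is
negligible. Now $x_T=d!\,e^{u_0}S$ is negligible, and $g'\ge e^{-x_T}$ on $[0,x_T]$. Hence
$m(Y_T-y_T)$ is negligible too.

Next, define $H:=e^{-(1-\kappa)T}\int_{[0,T]}k(T-s)\,dM_s$, which differs from
$e^{\kappa T}F_T$ by at most $e^{\kappa T}R$. Lemma~\ref{gronwall} at $t=T$ gives
\[
   |m(Y_T-y_T)-H|\le6x_T(1+x_T)(Z+e^{\kappa T}R)+e^{\kappa T}R,
\]
and so, by Lemma~\ref{noise}, $H$ is negligible. Since $\|H\|\le\|Z\|\le C$
by~\eqref{parts}, it follows that $\limsup_{\Lambda\to\infty}|\E H|$ tends to zero as
$u_0\to-\infty$. However, only the atom of $dM$ at~$0$ contributes to the mean of~$H$. With
$\vartheta:=2\pi/(d+1)$, this gives
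\[
   \E H=e^{-(1-\kappa)T}k(T)=\frac2{d+1}\cos(\vartheta+T\sin\vartheta)+o(1)
   \qquad\text{as }\Lambda\to\infty.
\]
Thus $\limsup_{\Lambda\to\infty}|\E H|=2/(d+1)$ for every~$u_0$, a contradiction.
\end{proof}

\section*{Appendix}
\setcounter{section}{4}
\setcounter{equation}{0}
\setcounter{theorem}{0}

Two elementary lemmas were used above. The first rewrites~\eqref{phi-eq} in terms of the
renewal density~$r$.

\begin{lemma}\label{phi-lemma}
For any $c>0$, the function $y_t:=-\log\phi(ce^t)$ satisfies
\[
   0\le y_t\le ce^t\qquad\text{and}\qquad y_t=ce^t-(r*q(y))(t),\qquad t\in\R.
\]
Moreover, $\E W^2\le2$.
\end{lemma}

\begin{proof}
By translation, we can take $c=1$. Because $\E W=1$, Jensen's inequality gives
$0\le y_t\le e^t$, and $e^{-t}y_t\to1$ as $t\to-\infty$. Equation~\eqref{phi-eq} states
that $y=b*g(y)=b*y-b*q(y)$. Iterating,
\[
   y=b^{*n}*y-\sum_{i=1}^nb^{*i}*q(y),\qquad n\ge1.
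\]
Now $e^{-s}b^{*n}(s)$ is the density of the gamma distribution with shape parameter
$n(d+1)$, whose mass escapes to infinity with~$n$. Hence
\[
   e^{-t}(b^{*n}*y)(t)=\int_0^\infty e^{-s}b^{*n}(s)\,e^{-(t-s)}y_{t-s}\,ds\to1
   \qquad\text{as }n\to\infty,
\]
and the equation for~$y$ follows by monotone convergence. Using $r(s)\le e^s$ and
$q(y_s)\le e^{2s}/2$ in that equation gives $y_t\ge e^t-e^{2t}/2$, that is,
$\phi(x)\le e^{-x+x^2/2}$. By Fatou's lemma,
$\E W^2\le\liminf_{x\downarrow0}2x^{-2}\{\phi(x)-1+x\}\le2$.
\end{proof}

The second is Lindeberg's argument, in continuous time, for the martingale~\eqref{U-def}.

\begin{lemma}\label{lindeberg}
For any $\cF_v$-measurable $w\ge0$ and any $\beta>0$,
\begin{multline*}
  \dw\bigl(\Law(U\mid\cF_v),\cN(0,w)\bigr)\le2\beta+(we^{v-T})^{1/2}\\
   +\E\Bigl(\int_v^T\bigl\{\beta^{-1}e^{v-t}|Ne^{-t}X_t-w|
       +\beta^{-2}e^{3v/2-3t}NX_t\bigr\}\,dt\Bigm|\cF_v\Bigr).
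\end{multline*}
\end{lemma}

\begin{proof}
We argue conditionally on~$\cF_v$, so that $w$ is a constant. Given a $1$-Lipschitz
function~$f$, let $h(t,x)$ be the integral of~$f$ with respect to
$\cN(x,\beta^2+we^{v-t})$. Differentiating the normal density shows that
\[
  \partial_th=-\tfrac12we^{v-t}\partial_x^2h,\qquad|\partial_xh|\le1,\qquad
  |\partial_x^2h|\le\beta^{-1},\qquad|\partial_x^3h|\le2\beta^{-2}.
\]
The martingale $U_t$ makes compensated jumps of size $a_t:=e^{v/2-t}$ at rate $NX_t$.
Therefore $h(T,U)-h(v,0)$ has the same mean as
\[
  \int_v^T\Bigl[\partial_th(t,U_t)
    +NX_t\{h(t,U_t+a_t)-h(t,U_t)-a_t\partial_xh(t,U_t)\}\Bigr]\,dt.
\]
By Taylor's theorem, the integrand is at most
\[
   \tfrac12\beta^{-1}|a_t^2NX_t-we^{v-t}|+\tfrac13\beta^{-2}a_t^3NX_t
\]
in modulus. It remains to note that $|h(T,x)-f(x)|\le\beta+(we^{v-T})^{1/2}$ for all~$x$,
and that $h(v,0)$ is within $\beta$ of the integral of~$f$ with respect to $\cN(0,w)$.
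\end{proof}

\end{document}
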